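\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Eff}{\mathbf{Eff}}
\newcommand{\Trip}{\mathbf{Trip}_N}
\newcommand{\Germ}{\mathbf{Germ}}
\newcommand{\eff}{\mathsf{eff}}
\newcommand{\nat}{\mathsf{nat}}
\newcommand{\num}{\mathsf{num}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\TI}{\mathsf{TI}}
\newcommand{\HAH}{\mathsf{HAH}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\tP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\red}{\twoheadrightarrow_\beta}
\newcommand{\imp}{\Rightarrow}

\newtheorem{maintheorem}{Theorem}
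\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Scope of the\\ Tripos-to-Topos Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the triposes on $\Set$: they are the filter quotients of the
locales in the effective topos. We then determine which toposes can be
represented by means of triposes. A small topos with natural numbers embeds
fully in a tripos topos, preserving finite limits, finite colimits and dependent
products, if and only if it satisfies transfinite induction along every
well-founded primitive recursive relation. This yields a completeness theorem
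for tripos models of arithmetic in all finite types.

For Pitts' weaker notion of tripos, which has no generic predicate, the
corresponding condition is that all true $\Pi^0_1$ sentences hold, and the
embedding can be taken to be logical.
\end{abstract}

\tableofcontents

\section{Introduction}

The theory of triposes, due to Hyland, Johnstone and Pitts~\cite{hjp}, grew out
of two examples:
\begin{itemize}
\item a locale gives a tripos on $\Set$ whose topos is the topos of sheaves,
and
\item Kleene's realizability gives a tripos $\eff$ whose topos is the effective
topos $\Eff$~\cite{hyland}.
\end{itemize}
Many further examples have been found since, among them modified, relative,
extensional, Lifschitz and classical realizability~\cite{vanoosten,miquel1}.
Triposes are now a standard source of models for constructive mathematics. They
do something that Grothendieck toposes cannot do, since the first order
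arithmetic of a non-degenerate Grothendieck topos is always true classical
arithmetic.

Frey~\cite{frey} characterized the passage from a tripos $\tP$ to its topos
$\Set[\tP]$ by a universal property, with the aim of reducing questions about
such toposes to questions about triposes. Here we ask how far this construction
reaches. \emph{What are all the triposes on $\Set$, and which constructive
universes can be represented in their toposes?}

The answer to the first question is that the two original examples generate all
the others. Let $A$ be a frame (complete Heyting algebra) internal to $\Eff$,
let $\fF$ be a filter of global elements of $A$, and write
$\nabla:\Set\to\Eff$ for the constant objects functor. We define
\begin{equation}\label{eq_germ}
\tP_{A,\fF}(I)=\Eff(\nabla I,A),\qquad
\varphi\vdash\psi\ \text{ iff }\ u\wedge\varphi\le\psi\text{ for some }u\in\fF .
\end{equation}

\begin{maintheorem}\label{thm_a}
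Up to isomorphism, the triposes on $\Set$ are exactly the $\tP_{A,\fF}$. Hence a
topos arises from a tripos on $\Set$ if and only if it is a filter quotient of a
topos which is localic over $\Eff$.
\end{maintheorem}

Thus every tripos decomposes into Kleene realizability, forcing, and a filter
quotient. Theorem~\ref{thm_bieq} extends this to a biequivalence.

For the second question, let $\TI$ be the set of sentences
\[
\TI(\prec):\qquad
\forall S\subseteq N\,.\,
\bigl(\forall n\,.\,(\forall m\prec n\,.\,m\in S)\imp n\in S\bigr)
\imp\forall n\,.\,n\in S,
\]
where $\prec$ ranges over the primitive recursive relations on $\NN$ which are
well-founded in $\Set$. By a \emph{$\Pi$-embedding} of toposes we mean a full
and faithful functor preserving finite limits, finite colimits and dependent
products. Such a functor preserves exponentials, first order logic and, by
Freyd's characterization~\cite[A2.5]{elephant}, the natural numbers object
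(NNO). Our main result is the following.

\begin{maintheorem}\label{thm_b}
A small topos with NNO has a $\Pi$-embedding into $\Set[\tP]$ for some tripos
$\tP$ on $\Set$ if and only if it satisfies $\TI$.
\end{maintheorem}

So for mathematics expressed with functions and dependent types, transfinite
induction is the only constraint that triposes impose. In particular, a sentence
of finite type arithmetic holds in all tripos toposes precisely when it follows
from $\TI$ in intuitionistic higher order arithmetic
(Corollary~\ref{cor_complete}).

Pitts~\cite{pitts02} observed that the generic predicate of a tripos is more
than is needed to obtain a topos, and replaced it by a comprehension axiom. We
call the resulting structures \emph{weak triposes}. They are the triposes of
Frey and Streicher~\cite{fs}. Our third theorem shows what is lost.

\begin{maintheorem}\label{thm_c}
A small topos with NNO has a conservative logical functor into the topos of a
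weak tripos on $\Set$ if and only if it satisfies all true $\Pi^0_1$ sentences.
\end{maintheorem}

\subsection{Overview of the article}

Section~\ref{sec_toposes} collects the closure properties of tripos toposes, and
shows that all geometric morphisms between them are localic.

In Section~\ref{sec_germs} we prove Theorem~\ref{thm_a} and its 2-categorical
refinement.

Section~\ref{sec_embedding} is devoted to Theorem~\ref{thm_b}. Necessity follows
from Theorem~\ref{thm_a}. For sufficiency we build a site inside a realizability
topos, chosen in such a way that an infinite proof can use only finitely many
facts about the given topos.

Theorem~\ref{thm_c} is proved in Section~\ref{sec_weak}, using indiscernibles.
Section~\ref{sec_epilogue} derives the completeness theorems.

\subsection{Conventions, preliminaries}

\noindent\textbf{Triposes}

A \emph{tripos} is always a tripos on $\Set$ in the sense of~\cite{hjp}. We pass
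tacitly to the poset reflections of its fibers. A \emph{tripos topos} is a topos
equivalent to some $\Set[\tP]$. We write $PX$ for the power object of $X$, and
$\HAH$ for intuitionistic higher order arithmetic, the logic of toposes with
NNO.

\medskip
\noindent\textbf{Size issues}

The metatheory is classical, with choice. As in~\cite{frey}, we use Grothendieck
universes, and $\Set$ is the category of sets in a fixed one. This matters only
for Theorem~\ref{thm_c}: as in~\cite{fs}, the topos of a weak tripos is not
required to be locally small.

\medskip
\noindent\textbf{Facts from topos theory}

We use internal sites over an elementary topos $\cS$, and the following
results.
\begin{itemize}
\item[(F1)] A geometric morphism $f:\cE\to\cS$ is \emph{localic} if each object
of $\cE$ is a subquotient of some $f^*X$. This holds iff $\cE$ is the topos
$\Sh_\cS(A)$ of sheaves on a frame $A$ in $\cS$, and then
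$A\cong f_*\Omega$~\cite[A4.6, C1.6]{elephant}.
\item[(F2)] For a filter $\fF$ of subterminal objects of $\cE$, the
\emph{filter quotient} $\cE/\fF$ is the colimit of the slices $\cE/U$ for
$U\in\fF$. It is a topos, and $\cE\to\cE/\fF$ is logical. The subobjects of $X$
in $\cE/\fF$ are those in $\cE$, with $V\le W$ iff $U\wedge V\le W$ for some
$U\in\fF$~\cite[A2.1]{elephant}.
\item[(F3)] If $\cS$ has an NNO, then for every bounded $\cS$-topos $\cE$ there
is a connected and locally connected morphism $c:\cE'\to\cE$ with $\cE'$ localic
over $\cS$~\cite{jt}, \cite[C5.2.7]{elephant}. The functor $c^*$ is then full
and faithful and preserves dependent products~\cite[C3.3.1]{elephant}.
\item[(F4)] If every cospan in an internal category of $\cS$ can be completed to
a commutative square, then the inhabited sieves form a topology, and the
constant sheaf functor is logical~\cite[C3.5]{elephant}.
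\end{itemize}

\section{Tripos toposes}\label{sec_toposes}

We use Pitts' description of triposes by their constant objects functors
\cite{pitts81,pitts02}, see also~\cite[Section~2]{fs}. A finite limit preserving
functor $\Delta:\Set\to\cE$ into a topos is equivalent to the constant objects
functor of a tripos iff
\begin{itemize}
\item[(T1)] every object of $\cE$ is a subquotient of some $\Delta I$, and
\item[(T2)] there is a subobject $T\subseteq\Delta\Sigma$ such that every
subobject of every $\Delta I$ is $(\Delta\chi)^*T$ for some $\chi:I\to\Sigma$.
\end{itemize}
The tripos is then $\Sub(\Delta-)$.

\begin{lemma}\label{lem_generic}
Let $\Delta:\Set\to\cE$ be the constant objects functor of a tripos.
\begin{enumerate}
\item For every injective object $A$ of $\cE$ there is an epimorphism
$s:\Delta K\to A$ such that every map $\Delta I\to A$ has the form
$s\circ\Delta g$.
\item If $f:\cE'\to\cE$ is localic, then $f^*\Delta$ satisfies (T1) and (T2).
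So does the composite of $\Delta$ with a filter quotient functor.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Ad 1.} Let $A$ be a subquotient of $\Delta L$. Then $A$ embeds in
$P(\Delta L)$, and so it is a retract of $P(\Delta L)$. A map
$\Delta I\to P(\Delta L)$ is a subobject of $\Delta(I\times L)$, which is
classified by some $g:I\to\Sigma^L$. Thus we may take for $s$ the composite
$\Delta(\Sigma^L)\to P(\Delta L)\to A$. By injectivity, the partial surjection
from $\Delta L$ onto $A$ extends to an epimorphism $\Delta L\to A$. This factors
through $s$, so $s$ is epic.

\emph{Ad 2.} Condition (T1) is clear in both cases. We have
$\Sub(f^*\Delta I)\cong\cE(\Delta I,f_*\Omega)$, and $f_*\Omega$ is injective,
so (T2) follows from 1. For filter quotients it follows from (F2).
\end{proof}

The localic extensions are the only ones that stay within the class of tripos
toposes. For realizability toposes over partial combinatory algebras, the `only
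if' part of the following theorem is due to Johnstone~\cite{johnstone13}.

\begin{theorem}\label{thm_localic}
Let $f:\cE'\to\cE$ be a geometric morphism into a tripos topos. Then $\cE'$ is a
tripos topos if and only if $f$ is localic.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{lem_generic}. For the other, we first make two
observations about any constant objects functor $\Delta$ and any non-empty set
$J$. We regard elements of a set as maps out of $1$.

(a) Let $|I|>|J|\cdot|\Sigma|$, and let $U\subseteq\Delta I$ contain all the
points $\Delta i$. Then $\Delta e$ factors through $U$ for some injection
$e:J\to I$. Indeed, a classifying map $\chi:I\to\Sigma$ of $U$ is constant on a
copy of $J$, and its value $\sigma$ there satisfies $\Delta\sigma\in T$.

(b) Let $G$ be a functor with the same domain and codomain as $\Delta$, which
preserves $1$. Then there is $\alpha:\Delta J\to GJ$ with
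$\alpha\circ\Delta j=Gj$ for all $j\in J$. To see this, take $I$ as in (a),
embed $GI$ in an injective object $A$, and take $s:\Delta K\to A$ as in
Lemma~\ref{lem_generic}. Choose $k:I\to K$ with $s\circ\Delta(ki)=Gi$ for all
$i$. By (a), there is an injection $e$ such that $s\circ\Delta(ke)$ factors
through $GI$. Compose this map with $Gr$, where $r$ is a retraction of $e$.

Now let $\Delta,\Delta'$ be constant objects functors for $\cE,\cE'$. Applying
(b) to $f^*\Delta$ and to $f_*\Delta'$, and transposing the second map, we
obtain for every non-empty $I$ maps
\[
\Delta'I\xrightarrow{\ \alpha\ }f^*\Delta I\xrightarrow{\ \beta\ }\Delta'I
\]
whose composite fixes all the points $\Delta'i$. Given $J$, take $I$ large and
apply (a) to the equalizer of $\beta\alpha$ and the identity. We get
$\beta\alpha\circ\Delta'e=\Delta'e$, so $\alpha\circ\Delta'e$ embeds $\Delta'J$
in $f^*\Delta I$. By (T1), $f$ is localic.
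\end{proof}

\section{Triposes as germs of locales}\label{sec_germs}

Recall that $\eff(I)$ consists of the functions $\varphi:I\to P(\NN)$. We have
$\varphi\vdash\psi$ if one partial recursive function maps $\varphi(i)$ into
$\psi(i)$ for all $i$. Meets are given by pairing, and existential quantifiers
by unions.

The indexed poset $\tP_{A,\fF}$ of~\eqref{eq_germ} is the one associated with
the composite
\[
\Set\xrightarrow{\ \nabla\ }\Eff\longrightarrow\Sh_\Eff(A)\longrightarrow
\Sh_\Eff(A)/\fF ,
\]
so it is a tripos by Lemma~\ref{lem_generic}. We have to show that there are no
others.

\subsection{Implicative algebras}

We need the following results of Miquel~\cite{miquel1,miquel2}. Every tripos is
isomorphic to one of the form
\[
\tP_S(I)=\cA^I,\qquad
\varphi\vdash\psi\ \text{ iff }\ \textstyle\bigwedge_i(\varphi(i)\to\psi(i))\in S,
\]
where $(\cA,\to,S)$ is an \emph{implicative algebra}. Here $\cA$ is a complete
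lattice, $\to$ is a binary operation, and the \emph{separator} $S\subseteq\cA$
is upward closed and closed under modus ponens. Every separator of $(\cA,\to)$
gives a tripos in this way, in which implication is pointwise and universal
quantification is given by meets.

There is an application on $\cA$, with $ab\le c$ iff $a\le b\to c$. Every closed
$\lambda$-term $t$ has a value $|t|\in\cA$, such that
\[
|tu|=|t|\,|u|,\qquad\text{and}\qquad t\red u\ \text{ implies }\ |t|\le|u| .
\]
The upward closure $S_0$ of the set of these values is the least separator. Thus
$\varphi\vdash\psi$ holds in $\tP_{S_0}$ iff there is a closed term $t$ with
$|t|\,\varphi(i)\le\psi(i)$ for all $i$.

\subsection{The geometric morphism to the effective topos}

Let $\bar n$ be the Church numeral of $n$, and define $\num\in\tP_{S_0}(\NN)$ by
$\num(n)=|\bar n|$. A \emph{combinator} is a term built from $\mathsf S$ and
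$\mathsf K$ by application, and $\#t$ is its G\"odel number. Define indexed
maps $\iota:\eff\to\tP_{S_0}$ and $\delta:\tP_{S_0}\to\eff$ by
\begin{equation}\label{eq_iota}
\iota\varphi=\exists_{\pi_1}\pi_2^*\,\num,\qquad
(\delta\psi)(i)=\{\#t\mid t\text{ is a combinator and }|t|\le\psi(i)\},
\end{equation}
where $\pi_1,\pi_2$ are the projections of $\{(i,n)\mid n\in\varphi(i)\}$. The
map $\iota$ commutes with reindexing by the Beck-Chevalley condition.

\begin{lemma}\label{lem_adj}
We have $\iota\dashv\delta$, and $\iota$ preserves finite meets.
\end{lemma}
\begin{proof}
By the universal property of $\exists$, the entailment $\iota\varphi\vdash\psi$
says that there is a closed term $t$ with
\begin{equation}\label{eq_track}
|t\,\bar n|\le\psi(i)\qquad\text{for all $i\in I$ and $n\in\varphi(i)$.}
\end{equation}
Bracket abstraction computes from a closed term $u$ a combinator $u^\circ$ with
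$u^\circ\red u$. So if~\eqref{eq_track} holds, then
$n\mapsto\#((t\,\bar n)^\circ)$ witnesses $\varphi\vdash\delta\psi$.

For the converse, Turing's fixed point combinator provides a closed term $E$
with
\[
E\,\overline{\#\mathsf K}\red\mathsf K,\qquad
E\,\overline{\#\mathsf S}\red\mathsf S,\qquad
E\,\overline{\#(tu)}\red(E\,\overline{\#t})(E\,\overline{\#u}).
\]
By induction, $E\,\overline{\#t}\red t$ for every combinator $t$. Let the
partial recursive function $g$ witness $\varphi\vdash\delta\psi$, and let $G$ be
a closed term with $G\bar n\red\overline{g(n)}$ whenever $g(n)$ is defined. Then
$\lambda x.E(Gx)$ satisfies~\eqref{eq_track}. We have shown that
$\iota\varphi\vdash\psi$ iff $\varphi\vdash\delta\psi$, and this also implies
that both maps are monotone.

The true predicate $\{0\}$ is mapped to $|\bar 0|\in S_0$. A term defining the
pairing function shows $\num(n)\wedge\num(m)\vdash\num(\langle n,m\rangle)$ in
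$\tP_{S_0}(\NN\times\NN)$. With the Frobenius and Beck-Chevalley conditions,
this gives $\iota\varphi\wedge\iota\psi\vdash\iota(\varphi\wedge\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_a}]
Consider a tripos $\tP_S$. By Lemma~\ref{lem_adj}, $\iota\dashv\delta$ is a
geometric morphism of triposes. It induces a geometric morphism
$f:\Set[\tP_{S_0}]\to\Eff$ with $f^*\nabla\cong\Delta$~\cite{hjp,frey}, which is
localic by (T1). Putting $A=f_*\Omega$, we get
\[
\tP_{S_0}(I)\cong\Sub(f^*\nabla I)\cong\Eff(\nabla I,A).
\]
Since $S$ contains $S_0$ and is closed under modus ponens, it determines a
filter $\fF$ in $\tP_{S_0}(1)\cong\Eff(1,A)$. Now $\varphi\vdash\psi$ holds in
$\tP_S$ iff $\forall i\,.\,\varphi(i)\imp\psi(i)$ lies in $\fF$, that is, iff
$u\wedge\varphi\vdash\psi$ holds in $\tP_{S_0}$ for some $u\in\fF$. Hence
$\tP_S\cong\tP_{A,\fF}$.
\end{proof}

\begin{remark}
The filter cannot be omitted. If a predicate $\varphi\in\tP_{A,\{\top\}}(I)$ is
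true at each point of $I$, then $I$ is a countable union of sets on which
$\varphi$ is true: sort the points $i$ by the realizers of $\varphi(i)=\top$.
For realizability over an uncountable partial combinatory algebra, this fails
for the predicate $a\mapsto\{a\}$.
\end{remark}

\subsection{The biequivalence}

In a tripos topos, the least subobject of $\Delta\NN$ containing zero and closed
under successor is an NNO. We denote it by $\nat\in\tP(\NN)$. In $\eff$ we have
$\nat(n)=\{n\}$.

\begin{definition}
\begin{enumerate}
\item The 2-category $\Trip$ has triposes as objects. Its 1-cells are the
indexed maps preserving finite meets, existential quantification and $\nat$,
ordered pointwise. These are the regular morphisms of~\cite{frey} over the
identity of $\Set$ whose induced functors preserve the NNO.
\item The 2-category $\Germ$ has as objects the pairs $(A,\fF)$
of~\eqref{eq_germ}. A 1-cell $(A,\fF)\to(B,\fG)$ is a map $h:A\to B$ in $\Eff$
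which preserves binary meets and all internal joins, and maps $\fF$ into $\fG$.
We put $h\le h'$ if $v\wedge h\le h'$ for some $v\in\fG$, and we identify
equivalent maps.
\end{enumerate}
\end{definition}

Geometrically, $h$ is the germ of a continuous map in the opposite direction,
defined on the open set $h(\top)$.

\begin{theorem}\label{thm_bieq}
The assignments $(A,\fF)\mapsto\tP_{A,\fF}$ and $h\mapsto h\circ-$ define a
biequivalence $\Germ\simeq\Trip$. The tripos $\eff$ is initial in $\Trip$.
\end{theorem}
\begin{proof}
Composition with the unique frame homomorphism $\Omega\to A$ is a 1-cell
$\iota:\eff\to\tP_{A,\fF}$, because inverse image functors and logical functors
are regular and preserve NNOs. Every predicate $\varphi$ of $\eff$ equals
$\exists_{\pi_1}\pi_2^*\,\nat$, with $\pi_1,\pi_2$ as in~\eqref{eq_iota}. So
$\iota$ is the only such 1-cell, and $\eff$ is initial by Theorem~\ref{thm_a}.

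The map $h\circ-$ preserves finite meets, and it preserves $\exists$ since this
is computed by internal joins. It preserves $\nat$ because
$h(\iota p)=h(\top)\wedge\iota p$ and $h(\top)\in\fG$. Thus we have a
2-functor, which is essentially surjective by Theorem~\ref{thm_a}.

The frame $A$ is injective, so we can take an epimorphism $s:\nabla K\to A$ as
in Lemma~\ref{lem_generic}. If $hs\vdash h's$, then $v\wedge hs\le h's$ for some
$v\in\fG$, whence $h\le h'$. So the 2-functor reflects the order on 1-cells.

It remains to show that each 1-cell $\Phi:\tP_{A,\fF}\to\tP_{B,\fG}$ comes from
some $h$. Take an epimorphism $k:\nabla L\to P(\nabla K)$, and consider the
predicates $R(x,y)\equiv(sx\le sy)$ and $M(w,x)\equiv(x\in kw)$ of $\eff$. By
the choice of $s$, there are functions $m:K\times K\to K$ and $j:L\to K$ such
that the judgments
\begin{equation}\label{eq_frame}
\begin{gathered}
\iota R(x,y)\wedge s(x)\vdash s(y),\qquad
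s(m(x,y))\dashv\vdash s(x)\wedge s(y),\\
s(jw)\dashv\vdash\exists x\,.\,\iota M(w,x)\wedge s(x)
\end{gathered}
\end{equation}
hold already in $\tP_{A,\{\top\}}$. Let $t:\nabla K\to B$ represent $\Phi s$.
Since $\Phi\iota=\iota$ by initiality, the judgments~\eqref{eq_frame} hold in
$\tP_{B,\fG}$ with $t$ in place of $s$. Choose one $v\in\fG$ that witnesses all
of them, and replace $t$ by $v\wedge t$. Then they hold in $\tP_{B,\{\top\}}$.

By the first judgment, $t=hs$ for a unique monotone $h:A\to B$. By the second,
$h$ preserves binary meets. By the third it preserves joins, since internally
every subset of $A$ is the image under $s$ of some $kw$. Every predicate of
$\tP_{A,\fF}$ is a reindexing of $s$, so $\Phi=h\circ-$. Finally, $h$ maps $\fF$
into $\fG$ because $\Phi$ preserves $\top$.
\end{proof}

\subsection{Related results in the literature}

The initiality of $\eff$ extends Longley's theorem that Kleene's first algebra
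is initial with respect to decidable applicative morphisms~\cite{longley}. The
evaluator in Lemma~\ref{lem_adj} plays the part of computational density in the
sense of Hofstra and van Oosten~\cite{hvo}. The change of separator from $S_0$
to $S$ is modeled on the logical functor from relative to ordinary
realizability of Awodey, Birkedal and Scott~\cite{abs}. The closest earlier
classification is Miquel's~\cite{miquel2}, on which we rely. It presents
triposes by lattices in $\Set$ with additional structure, whereas
Theorem~\ref{thm_a} reduces them to locale theory over one fixed base.

\section{The embedding theorem}\label{sec_embedding}

\subsection{Transfinite induction}

In the internal logic of a topos, a subset $S$ is \emph{progressive} for a
relation $\prec$ if it contains $n$ whenever it contains all $m\prec n$. The
relation is \emph{inductive} if every progressive subset is total. We reserve
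the word \emph{well-founded} for $\Set$.

\begin{lemma}\label{lem_ti}
Every tripos topos satisfies $\TI$. So does every topos with NNO that has a
$\Pi$-embedding into a tripos topos.
\end{lemma}
\begin{proof}
Let $\prec$ be primitive recursive and well-founded. From a realizer of `$S$ is
progressive' in $\Eff$, the recursion theorem yields a partial recursive
function $g$ which computes $g(n)$ by applying that realizer to $n$ and to the
restriction of $g$ to the predecessors of $n$. By well-founded induction, $g(n)$
realizes $n\in S$. So $\TI(\prec)$ holds in $\Eff$.

Let $A$ be a frame in $\Eff$, and argue in $\Eff$. A subset of $N$ in $\Sh(A)$,
defined over $u\in A$, is given by a map $S:N\to A$. If it is progressive over
$u$, then $\{n\mid u\le S(n)\}$ is progressive, hence total. So $\TI(\prec)$
holds in $\Sh_\Eff(A)$. It is preserved by logical functors, and the first claim
follows from Theorem~\ref{thm_a}.

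For the second claim, $\TI(\prec)$ is a first order sentence about $N$, $PN$ and
$\in$. It holds for their images under a $\Pi$-embedding $H$, since $H(\in)$ is
a family of subsets of the NNO. And $H$ reflects the validity of first order
sentences.
\end{proof}

This proves one half of Theorem~\ref{thm_b}. \emph{For the rest of the section,
$\cC$ is a small topos with NNO which satisfies $\TI$.} We use the hypothesis
through the next lemma, which applies equally to tripos toposes.

\begin{lemma}\label{lem_transfer}
\begin{enumerate}
\item All true $\Pi^0_2$ sentences hold in $\cC$. Hence each total recursive
function $\alpha$ defines a map $\alpha_\cC:N\to N$, which does not depend on
the choice of an index.
\item If $R$ is primitive recursive in $\alpha$ and $\forall n\,.\,R(\alpha,n)$
is true, then $\forall n\,.\,R(\alpha_\cC,n)$ holds in $\cC$.
\item If $\prec_\alpha$ is primitive recursive in $\alpha$ and well-founded,
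then $\prec_{\alpha_\cC}$ is inductive in $\cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Ad 1.} Let $\forall x\,\exists y\,.\,R(x,y)$ be true, with $R$ primitive
recursive. Put $\langle x,y+1\rangle\prec\langle x,y\rangle$ whenever $R(x,y')$
fails for all $y'\le y$. This relation is well-founded, and
$\{\langle x,y\rangle\mid\exists y'\,.\,R(x,y')\}$ is progressive in any topos.

\emph{Ad 2.} The statement $R(\alpha_\cC,n)$ is equivalent to the existence of a
finite computation verifying it, including the computations of the values of
$\alpha$ that it uses. So 1 applies.

\emph{Ad 3.} Put $\langle m,c\rangle\prec\langle n,c'\rangle$ if $c$ is a
computation verifying $m\prec_\alpha n$. This relation is primitive recursive
and well-founded. If $S$ is progressive for $\prec_{\alpha_\cC}$, then
$\{\langle n,c\rangle\mid n\in S\}$ is progressive for $\prec$.
\end{proof}

\subsection{The infinitary theory of \texorpdfstring{$\cC$}{C}}

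Consider the language with equality which has a sort for each object of $\cC$
and a unary function symbol for each arrow. \emph{Formulas} are built from
equations by the first order connectives and quantifiers, and by disjunctions
$\bigvee_{n\in\NN}\varphi_n$ of formulas in a common finite context.

A formula is a countably branching labelled tree. We code it as a sequence whose
entries are numbers, objects and arrows. We use de Bruijn indices, and record
contexts and types in the labels. Then well-formedness can be checked node by
node, and the syntactic operations are primitive recursive on codes and merely
copy the non-numerical entries. We call a sequence \emph{recursive} if it has
only finitely many distinct non-numerical entries, and is recursive once these
are numbered.

For a finite part of the language, all this makes sense inside $\cC$, a formula
being a well-formed code whose tree is inductive. Since $\cC$ has power objects,
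satisfaction can be defined in $\cC$ by recursion on that tree. Here each sort
and symbol denotes itself, and $\bigvee_n$ is interpreted by $\exists n\in N$.
By Lemma~\ref{lem_transfer}, every recursive formula is a formula in this
internal sense. So it makes sense to say that a recursive sentence
\emph{holds in $\cC$}.

The \emph{axioms} of our theory are of two kinds.
\begin{itemize}
\item[(A1)] All recursive sentences that hold in $\cC$.
\item[(A2)] A scheme for each \emph{dependent product diagram} of $\cC$. Such a
diagram consists of arrows $u:B\to A$, $p:X\to B$ and $q:Y\to A$, a pullback
$Q$ of $u$ and $q$ with projections $\pi_1,\pi_2$, and an arrow $e:Q\to X$ over
$B$ which exhibits $q$ as $\Pi_u(p)$. The scheme is
\[
\begin{split}
&\bigl(\forall b\,.\,ub=a\imp\exists!x\,.\,px=b\wedge\theta(b,x)\bigr)\\
&\qquad\imp\ \exists!y\,.\,qy=a\wedge
\forall z\,.\,\bigl(\pi_2z=y\imp\theta(\pi_1z,ez)\bigr),
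\end{split}
\]
where $\theta$ is an arbitrary formula, possibly with further free variables.
\end{itemize}
\emph{Derivations} use the rules of intuitionistic first order logic in
context, together with the rules for countable
disjunctions~\cite[D1.3]{elephant}.

Let $C$ be the disjoint union of the sets of objects, of arrows, of sentences
(A1), and of dependent product diagrams. We code derivations as sequences in
$\NN+C$, in the same way as formulas, with one essential convention:
\begin{equation}\label{eq_tag}
\text{\emph{each use of an axiom is labelled by the element of $C$ that
justifies it.}}
\end{equation}
Each sentence (A1) has a label of its own, whereas all instances of one scheme
(A2) share a label.

\subsection{The base topos}

Let $\Lambda(C)$ be the combinatory algebra of closed $\lambda$-terms with
constants from $C$, modulo $\beta$-conversion, and let $\cS$ be its
realizability topos. As in every realizability topos~\cite{vanoosten}, $1$ is
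projective and countable choice holds internally. We regard $C$ as an assembly
in which each constant realizes itself.

\begin{lemma}\label{lem_finite}
The maps $N\to N+C$ in $\cS$ are exactly the recursive sequences.
\end{lemma}
\begin{proof}
We may take the realizers of $N+C$ to be tagged numerals and tagged constants,
written in normal form. If $t$ tracks a map, then by the Church-Rosser theorem
$t\,\bar n$ reduces to the realizer of its $n$-th value. So this value can be
computed from $n$, and it is a number or one of the finitely many constants in
$t$. The converse is the $\lambda$-definability of recursive functions.
\end{proof}

The well-formed codes of formulas form a subassembly of $(N+C)^N$. A
\emph{formula in $\cS$} is an element of this subassembly whose tree is
inductive. Similarly, a \emph{derivation in $\cS$} is an element of the
subassembly of locally correct codes, such that its own tree and the trees of
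all its formulas are inductive.

Internally in $\cS$, the formulas are closed under the connectives and under
substitution, and all instances of a given scheme (A2) are derivable.
Derivability is closed under all the rules, since a tree is inductive as soon as
its immediate subtrees are. For the infinitary rule we use countable choice to
select derivations of the premises.

\begin{lemma}\label{lem_sound}
\begin{enumerate}
\item The global elements of the object of formulas of $\cS$ are the recursive
formulas.
\item A recursive sentence is derivable in $\cS$ if and only if it holds in
$\cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Ad 1.} A recursive relation is inductive in $\cS$ iff it is well-founded.
One direction follows from Lemmas~\ref{lem_ti} and~\ref{lem_transfer}. For the
other, the subassembly of $N$ given by the well-founded part of the relation is
progressive in $\cS$. Now use Lemma~\ref{lem_finite}.

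\emph{Ad 2.} A recursive sentence which holds in $\cC$ is an axiom, and its
one-node derivation is a global element.

Conversely, suppose that $\varphi$ is derivable in $\cS$. Since $1$ is
projective, there is a global derivation $d$. By Lemma~\ref{lem_finite}, $d$ is
recursive and contains only finitely many elements of $C$. By~\eqref{eq_tag} it
uses only finitely many sentences $\varphi_1,\dots,\varphi_r$ from (A1) and
finitely many schemes from (A2). So it lives in a finite part of the language.

The assertion that $d$ is a locally correct derivation of $\varphi$ from these
axioms is true. It has the form $\forall n\,.\,R(\alpha,n)$, where $\alpha$
codes $d,\varphi,\varphi_1,\dots,\varphi_r$. Moreover, the tree of $d$ and the
disjoint union of the trees of its formulas are well-founded, as in 1. By
Lemma~\ref{lem_transfer}, $d_\cC$ is therefore a derivation internally in $\cC$.

Now argue in $\cC$. The $\varphi_i$ hold by definition. Every instance of one of
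the finitely many schemes holds, by unique choice and the universal property of
the dependent product. The rules preserve validity. By induction along the tree
of $d_\cC$, the sentence $\varphi$ holds.
\end{proof}

\subsection{The embedding}

Let $\bD$ be the syntactic category of our theory, formed in $\cS$. Its objects
are the formulas in context, and its arrows are the provably functional
formulas modulo provable equivalence. This is an internal category of $\cS$. The
standard verifications~\cite[D1.4]{elephant} are constructive. They show that
$\bD$ has finite limits, and pullback stable images and finite unions, all
described by the usual formulas. Using countable choice to select
representatives, we also get pullback stable $N$-indexed unions, given by
$\bigvee$.

We equip $\bD$ with the coverage consisting of the $N$-indexed families
$(f_n:U_n\to U)$ whose images have union $U$, together with the empty family on
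each provably empty object. Finite covering families are included, by padding
with empty objects.

\begin{lemma}\label{lem_yoneda}
The representable presheaves are sheaves. The Yoneda embedding
$y:\bD\to\Sh_\cS(\bD)$ preserves finite limits, images, finite and $N$-indexed
unions, and all dependent products that exist in $\bD$.
\end{lemma}
\begin{proof}
We argue in $\cS$. Let $(g_n:U_n\to V)$ be a compatible family for a cover
$(f_n)$. By countable choice, pick formulas representing all the $f_n$ and
$g_n$. The formula
\[
\bigvee_n\exists w\,.\,f_n(w,x)\wedge g_n(w,x')
\]
is provably total because the $f_n$ cover, and provably single-valued by
compatibility. It represents the unique amalgamation. A provably empty object
has exactly one arrow to each object. So representables are sheaves.

The functor $y$ preserves finite limits, and it sends covers to jointly epic
families. Hence it preserves images and the stated unions. It preserves existing
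dependent products, because their universal property can be tested on
representables.
\end{proof}

Define $H:\cC\to\Sh_\cS(\bD)$ by sending an object $X$ to $y\{x:X\mid\top\}$,
and an arrow $f$ to the arrow represented by the formula $fx=x'$.

\begin{lemma}\label{lem_h}
$H$ is a $\Pi$-embedding.
\end{lemma}
\begin{proof}
Each of the following is expressed by a finitary first order sentence: that an
arrow is an identity or an epimorphism, that a triangle commutes, that an object
is terminal or initial, that a square is a pullback, and that two monomorphisms
are disjoint and jointly epic. Whenever such a sentence holds in $\cC$, it is an
axiom. By Lemma~\ref{lem_yoneda}, $H$ is thus a functor which preserves finite
limits, epimorphisms and finite coproducts.

\emph{Coequalizers.} Let $q$ be the coequalizer of $f,g:X\to Y$, and let $R$ be
the reflexive symmetric closure of the image of $\langle f,g\rangle$. Since
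$\cC$ has an NNO, the recursive sentence
\[
\forall x,x':Y\,.\ qx=qx'\Leftrightarrow\textstyle\bigvee_nR^n(x,x')
\]
holds in $\cC$, so it is an axiom. Hence $Hq$ is an epimorphism whose kernel
pair is the union of the powers of $HR$. This union is the equivalence relation
generated by $HR$, so $Hq$ is the coequalizer of $Hf$ and $Hg$.

\emph{Dependent products.} Take a diagram as in (A2), and argue in $\cS$. Let
$\gamma(\vec w,a)$ represent an arrow $W\to A$ of $\bD$, and let
$\theta(\vec w,b,x)$ represent an arrow $B\times_AW\to X$ over $B$. By the
scheme, the formula
\[
\gamma(\vec w,qy)\wedge
\forall z\,.\,\bigl(\pi_2z=y\imp\theta(\vec w,\pi_1z,ez)\bigr)
\]
is provably functional. It represents the unique arrow $W\to Y$ over $A$ whose
pullback along $u$, followed by $e$, is $\theta$. So the diagram is a dependent
product in $\bD$, and Lemma~\ref{lem_yoneda} applies.

\emph{Full faithfulness.} By the Yoneda lemma, an arrow $HX\to HY$ is a global
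arrow of $\bD$. Since $1$ is projective in $\cS$, it is represented by a global
formula $\theta(x,x')$. By Lemma~\ref{lem_sound}, $\theta$ is recursive and
defines in $\cC$ the graph of an arrow $f:X\to Y$. Then
$\forall x,x'\,.\,\theta(x,x')\Leftrightarrow fx=x'$ is an axiom, so the given
arrow is $Hf$. If $Hf=Hg$, then $\forall x\,.\,fx=gx$ is derivable in $\cS$, and
$f=g$ by Lemma~\ref{lem_sound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_b}]
Necessity is Lemma~\ref{lem_ti}. For sufficiency, apply (F3) to obtain
$c:\cE\to\Sh_\cS(\bD)$ with $\cE$ localic over $\cS$. Then $\cE$ is a tripos
topos by Lemma~\ref{lem_generic}, and $c^*H:\cC\to\cE$ is a $\Pi$-embedding by
Lemma~\ref{lem_h}.
\end{proof}

\subsection{Related results in the literature}

Awodey and Butz~\cite{ab} prove a topological completeness theorem by following
a Yoneda embedding with a connected, locally connected cover, and we have
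borrowed this plan. Their site uses finite covers, and their embedding need not
preserve the NNO. No embedding into a Grothendieck topos can preserve it in
general, since arithmetic there is classical. Sites built from infinitary first
order logic are studied by Butz and Johnstone~\cite{bj}. Friedman and
\v S\v cedrov~\cite{frs} showed that the arithmetical theorems of strong
intuitionistic theories have recursive well-founded proof trees, and so follow
from transfinite induction. Lemmas~\ref{lem_transfer} and~\ref{lem_sound} use
the same link. The additional ingredient here is the base topos $\cS$ together
with convention~\eqref{eq_tag}. It allows us to take all truths of $\cC$ as
axioms while keeping the infinitary rule sound for $\cC$.

\section{Triposes without generic predicate}\label{sec_weak}

A \emph{weak tripos} is a finite limit preserving functor $F:\Set\to\cE$ into a
topos which satisfies (T1). These functors correspond to the hyperdoctrines
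satisfying Pitts' comprehension axiom~\cite{pitts02}, \cite[Section~2]{fs}.

\begin{lemma}\label{lem_pi1}
The topos of a weak tripos has an NNO and satisfies all true $\Pi^0_1$
sentences.
\end{lemma}
\begin{proof}
We have $FI\times F\varnothing\cong F\varnothing$ for all $I$. By (T1), the
object $1+1$ therefore becomes subterminal over $F\varnothing$, whence
$F\varnothing=0$. So $F$ maps zero and successor to disjoint monomorphisms, and
the least subobject $N\subseteq F\NN$ closed under them is an NNO. For primitive
recursive $g$, the map $Fg$ satisfies the defining equations of $g$. By induction
on the definition of $g$ it restricts to the internally defined function on $N$.
If $g$ is constantly zero, then so is $Fg$.
\end{proof}

For the converse we need two lemmas. The first is a version of Mostowski's
ordered permutation model, in the style of Freyd~\cite{freyd}. A \emph{chain} is
an object with a strict order satisfying trichotomy. Its order and its equality
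are decidable.

\begin{lemma}\label{lem_chain}
Let $X$ be an object of a topos $\cC$ with NNO. There is a conservative logical
functor $\cC\to\cC'$ such that in $\cC'$ the object $X$ is a quotient of a
chain.
\end{lemma}
\begin{proof}
Consider the internal category whose objects are the finite lists in $X$, an
arrow $l\to m$ being an embedding of $m$ as a subsequence of $l$. Two lists with
a given common subsequence can be merged: in each gap of the subsequence, put
the entries of the first list before those of the second. So (F4) applies, and
we let $\cC'$ be the topos of sheaves. The constant presheaves are sheaves, and
evaluating them at the empty list shows that $\cC\to\cC'$ is conservative.

The presheaf which maps a list to its set of positions is a chain. Reading off
entries gives a map from it to the constant presheaf $X$. This map is locally
surjective, since any element can be appended to any list. Sheafification
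preserves chains, and the claim follows.
\end{proof}

The second lemma is an Ehrenfeucht-Mostowski construction~\cite{em}. We use the
Erd\H os-Rado theorem~\cite{er} in the following form: if $\mu$ is infinite and
$n$ is finite, then every coloring of the $n$-element subsets of
$\beth_\omega(\mu)$ with $2^\mu$ colors has an infinite homogeneous set. Put
$\lambda_\alpha=\beth_{\omega\cdot\alpha}$, so that
$\lambda_{\alpha+1}=\beth_\omega(\lambda_\alpha)$.

\begin{lemma}\label{lem_em}
Let $\cC$ be a topos with NNO which satisfies all true $\Pi^0_1$ sentences, and
let $X\in\cC$. Let $\Gamma$ be a finite subgraph of $\Set$ containing
$\lambda_0$, and let $\mu_0<\dots<\mu_r$ be the cardinals $\lambda_\alpha$ among
its objects. There are a conservative logical functor $\cC\to\cE$ and a graph
morphism $F:\Gamma\to\cE$ such that
\begin{enumerate}
\item $F$ preserves the identities, commutative triangles, terminal objects and
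pullback squares that lie in $\Gamma$,
\item $X$ is a subquotient of $F\mu_0$, and $P(F\mu_t)$ is a subquotient of
$F\mu_{t+1}$ for $t<r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying Lemma~\ref{lem_chain} $r+1$ times, we obtain $\cC\to\cE$ and chains
$L_0,\dots,L_r$ in $\cE$ with epimorphisms
\[
L_0\to X,\qquad L_{t+1}\to PW_t,\qquad\text{where }
W_t=\List(N+L_0+\dots+L_t).
\]

We express condition 1 by a finite Horn theory whose sorts and operations are
the objects and arrows of $\Gamma$. For each singleton we add a constant and the
axiom $x=x'$. For each pullback square over $f,g$ with non-empty vertex and
projections $p,q$, we state that it commutes and that $p,q$ are jointly monic,
and we add a binary operation $\pi$ with the axiom
\[
fa=gb\ \imp\ p\pi(a,b)=a\wedge q\pi(a,b)=b .
\]
If the vertex is empty, we add the \emph{negative clause} $fa\ne gb$ instead.
The sets in $\Gamma$ form a model of this theory, for a suitable choice of the
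operations $\pi$.

In $\cE$, form the terms over the elements of the $L_t$, regarded as
\emph{generators} of sort $\mu_t$ and \emph{level} $t$. Let $F$ be the quotient
of these terms by the least congruence which is closed under the non-negative
clauses and contains the following equations:
\begin{itemize}
\item[$(*)$] $\tau=\tau'$, whenever $\tau$ has sort $\mu_t$ and $\tau'$ arises
from $\tau$ by renaming its generators of each level $s>t$ in a strictly order
preserving way.
\end{itemize}
Two terms are congruent iff there is a finite derivation of their equality.

We claim that no derivation identifies two distinct generators or violates a
negative clause. In such a derivation, we could replace each generator by its
rank among the generators of its level that occur in the derivation, because the
$L_t$ are chains. This would give a derivation of the same kind for
$L_0=\dots=L_r=N$. That there is none is a $\Pi^0_1$ sentence, so it suffices to
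prove it in $\Set$.

Consider, then, a derivation whose generators of each level are among
$0,\dots,n-1$. For $s=r,\dots,1$ in turn, choose an $n$-element set
$H_s\subseteq\mu_s$ with the following property. Let $\tau$ be a term of the
derivation of sort $\mu_t$, where $t<s$. Give arbitrary values to its generators
of level below $s$, and values in $H_{s'}$ to those of each level $s'>s$. Then
$\tau$ has the same value under all strictly increasing assignments of its
generators of level $s$ in $H_s$. This asks that $H_s$ be homogeneous for
finitely many colorings, each with at most $2^{\mu_{s-1}}$ colors. They can be
combined into one, so $H_s$ exists by the Erd\H os-Rado theorem. Let
$H_0\subseteq\mu_0$ be any $n$-element set, and interpret the generators of each
level $t$ by the increasing enumeration of $H_t$. Changing one level at a time,
we see that all instances of $(*)$ in the derivation become true. So its
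conclusion is true in the model $\Gamma$, and the claim follows.

There are no terms of the sort $\varnothing$. Thus the claim gives condition 1,
and it shows that $L_t\to F\mu_t$ is monic. In particular, $X$ is a subquotient
of $F\mu_0$.

Finally, map a term of sort $\mu_t$ to $W_t$ by writing it as a list of symbols,
with each generator of level $s>t$ replaced by $s$ and its rank within the term.
By $(*)$, terms with the same image are congruent. So $F\mu_t$ is a subquotient
of $W_t$. Hence $P(F\mu_t)$ embeds in $PW_t$, which is a quotient of
$L_{t+1}\subseteq F\mu_{t+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_c}]
Necessity follows from Lemma~\ref{lem_pi1}, since conservative logical functors
reflect validity.

For sufficiency, let $i$ range over the directed set of pairs consisting of a
finite set of objects of $\cC$ and a finite subgraph of $\Set$ containing
$\lambda_0$. Apply Lemma~\ref{lem_em} to the coproduct of these objects and to
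this subgraph, obtaining $\cE_i$ and $F_i$. Let $\cE'$ be the quotient of
$\prod_i\cE_i$ by the filter generated by the final segments. The induced
functor $\cC\to\cE'$ is logical and conservative. Each object and each arrow of
$\Set$ is in the domain of $F_i$ for all sufficiently large $i$. So the $F_i$
define a functor $F:\Set\to\cE'$, which preserves finite limits by condition 1.

Let $\cE\subseteq\cE'$ be the full subcategory on the subquotients of the
objects $FI$. It is closed under finite limits and subobjects. By condition 2
it contains the image of $\cC$, and $P(F\lambda_\alpha)$ is a subquotient of
$F\lambda_{\alpha+1}$ for all $\alpha$. Every object of $\cE$ is a subquotient
of some $F\lambda_\alpha$, so its power object embeds in $P(F\lambda_\alpha)$
and lies in $\cE$. Thus $\cE$ is a topos with logical inclusion into $\cE'$, and
$F:\Set\to\cE$ is the required weak tripos.
\end{proof}

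\section{Epilogue: Completeness and first applications}\label{sec_epilogue}

A \emph{finite type sentence} is a first order sentence about the types
generated from $N$ by products and function spaces. Church's thesis, Markov's
principle, the omniscience principles, and the usual continuity principles on
Baire space are of this form, as are the instances of the choice and bar
induction schemes in this language.

\begin{corollary}\label{cor_complete}
Let $T$ be any set of sentences of higher order arithmetic.
\begin{enumerate}
\item There is a tripos whose topos satisfies exactly those finite type
sentences that are provable in $\HAH+\TI+T$.
\item A finite type sentence holds in all tripos toposes if and only if it is
provable in $\HAH+\TI$.
\item A higher order sentence holds in the toposes of all weak triposes if and
only if it is provable in $\HAH$ from true $\Pi^0_1$ sentences.
\end{enumerate}
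\end{corollary}
\begin{proof}
\emph{Ad 1.} Apply Theorem~\ref{thm_b} to the syntactic topos of
$\HAH+\TI+T$~\cite{ls}. A $\Pi$-embedding preserves and reflects the validity of
finite type sentences.

\emph{Ad 2.} This follows from 1 and Lemma~\ref{lem_ti}.

\emph{Ad 3.} Argue in the same way with Theorem~\ref{thm_c} and
Lemma~\ref{lem_pi1}.
\end{proof}

Thus, whenever one finite type principle fails to imply another over
$\HAH+\TI$, some tripos shows this. By Theorem~\ref{thm_a}, one can even find a
frame $A$ in $\Eff$ such that $\Sh_\Eff(A)$ shows it: restrict the frame given
by that theorem to the truth value of the first principle.

The corollary also shows that the generic predicate has logical consequences,
already in first order arithmetic.

\begin{corollary}
There is a $\Pi^0_2$ sentence which holds in every tripos topos, but fails in
the topos of some weak tripos.
\end{corollary}
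\begin{proof}
All true $\Pi^0_2$ sentences hold in tripos toposes, by Lemmas~\ref{lem_ti}
and~\ref{lem_transfer}. The consequences in $\HAH$ of the true $\Pi^0_1$
sentences are true, and they form a $\Sigma^0_2$ set. So they do not include all
true $\Pi^0_2$ sentences.
\end{proof}

Theorem~\ref{thm_a} applies in particular to Krivine's classical realizability,
whose triposes are Boolean~\cite{miquel1}. If $\tP_{A,\fF}$ is Boolean, then the
truth value of excluded middle lies in $\fF$, and we may restrict $A$ to it. So
every classical realizability topos is a filter quotient of a Boolean topos of
sheaves on a locale in $\Eff$.

One question remains open. The embedding of Theorem~\ref{thm_b} need not
preserve the subobject classifier, while that of Theorem~\ref{thm_c} gives up
the generic predicate. We have not characterized the toposes that admit a
conservative \emph{logical} functor into a tripos topos. By Theorem~\ref{thm_a},
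the higher order sentences valid in all tripos toposes are those valid over all
locales in $\Eff$, so this is now a question about forcing in the effective
topos.

\end{document}
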